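# Dead Time, Exact Cox Counterparts, and Identification in Multivariate Hawkes Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** When every event is observed, higher-order statistics can separate Hawkes excitation from a latent common signal. We show that an arbitrarily short dead time removes this possibility. Consider any stationary multivariate linear Hawkes process with kernels of bounded variation and a positive baseline satisfying a moment condition. We construct a stationary Cox process, with no excitation, whose dead-time record has exactly the same law. No valid test of the Cox hypothesis therefore has power above its level, at any record length. When the dead time is part of the dynamics and the kernels are regular, the mimicking signal can be bounded. This holds for linear and analytic nonlinear links, and the same data can also be generated by any prescribed regular log-linear network. For log-linear networks with finite memory we determine the identified set exactly: the law identifies the couplings modulo the Wiener algebra, and no further.

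## 1 Introduction

Can a long enough record of event times establish that one stream excites another, when all streams may be responding to signals that nobody observes? Means and covariances need not settle the matter. Jung and Lee (2026) give a bivariate Hawkes process with the spectrum of a common-signal process, and then separate the two by third-order cumulants. Petrillo (2026) shows that the full law separates a univariate Hawkes process with a continuous nonzero kernel from every Cox process, unless the kernel is exponential. These results suggest that the ambiguity is mainly a defect of low-order statistics.

Both results assume that two events are resolved however close they are. In practice, detectors have dead times, neurons have refractory periods, and nearly simultaneous market events are merged. We show that any positive dead time reverses the conclusion. Equality of full laws, exceptional under perfect observation, then holds in every dimension and for all kernels of bounded variation.

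### 1.1 Related literature

The second-order ambiguity goes back to Hawkes (1971). Jung and Lee (2026) extend it to delayed responses in two streams. For a single latent factor and two or three streams, they also prove generic local identification from cumulants up to order three. Petrillo (2026) adds to his characterization a test of the unrestricted Cox hypothesis that is consistent against non-Cox Hawkes processes. His proof of non-equivalence uses configurations in which several events coalesce. Those are the configurations that a dead time removes.

Hawkes models with refractory periods are used in neuroscience (Chevallier, 2017) and for merged quote changes (H. Lee, 2026). Log-linear intensities are standard for neural coupling (Truccolo et al., 2005). Kulkarni and Paninski (2007) and Nykamp (2007) address common input under structural assumptions on the hidden activity.

In discrete time, every binary sequence is a mixture of deterministic sequences. Such ambiguities are familiar in work on firing rates (Amarasingham, Geman and Harrison, 2015) and state dependence (Torgovitsky, 2019). In continuous time this argument gives only an approximation, because a Poisson process cannot be forced to have a point. We obtain exact equality with stationary, locally integrable intensities, and in the refractory model with bounded ones.

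Several of our tools are classical. The auxiliary variables follow the idea of Edwards and Sokal (1988). Lemma 1 rests on the solvability of hard rods in an external field (Percus, 1976). Lemma 2 is a continuous-time form of the systematic-scan Gibbs sampler (Geman and Geman, 1984). The norms in Sections 4 and 5 are of the tensor-algebra type studied by Varopoulos (1967), and Appendix B adapts a standard proof of Wiener's lemma.

### 1.2 Contributions and proof strategy

First, we take the linear Hawkes process with Cox immigration and pass it through counters with dead time. Lost events continue to excite. Theorem 1 gives a stationary Cox process with the same recorded law. It covers exponential, delayed and power-law kernels, at any subcritical branching ratio.

Second, we let the dead time act on the intensity itself. For regular kernels, Theorem 2 gives a bounded mimicking signal and allows the alternative couplings to be prescribed. Third, Theorem 3 shows that the regularity condition is necessary and gives the exact identified set.

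Both constructions use the fact that a counter records at most one event in a short time cell. Every positive function of the contents of that cell is then proportional to a Poisson likelihood. We write the Hawkes likelihood as a positive mixture of products of such functions, with bounds that do not depend on the observation window.

Section 2 defines the models. Sections 3 and 4 construct the counterparts, and Section 5 treats identification. Two uniform estimates are proved in Appendices A and B.

## 2 Model

An event is a pair $x=(t_x,i_x)\in\mathbb R\times\{1,\dots,d\}$, and $dx$ denotes Lebesgue measure times counting measure. A *kernel* is a bounded measurable matrix function vanishing on $(-\infty,0]$. For a matrix function $h$ and a configuration $\omega$, write
$$
h(x,y)=h_{i_xi_y}(t_x-t_y),\qquad h(x,\omega)=\sum_{y\in\omega}h(x,y).
$$
A *signal* is a measurable $d$-variate process, written $\nu(x)=\nu^{i_x}_{t_x}$. Its coordinates may be dependent in any way. The intensity of $N$ *given* $\nu$ refers to the filtration generated by the entire path of $\nu$ and the past of $N$. This is the sense in which signals are exogenous.

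**Definition 1 (Counters and records).** Fix $\delta>0$ and partition the streams into groups, called *counters*. The *dead zone* $\Delta(x)$ consists of all $u$ in the counter of $x$ with $t_x<t_u<t_x+\delta$. The *record* $D\xi$ of a configuration $\xi$ keeps an event exactly when it is outside the dead zones of the previously kept events. A configuration is *separated* if any two events of one counter are at least $\delta$ apart. We put $\chi(x,\omega)=1$ if $x\notin\bigcup_{y\in\omega}\Delta(y)$, and $\chi(x,\omega)=0$ otherwise.

This is the usual nonparalyzable counter, running continuously. Each stream may have its own counter, or all streams may share one.

Every counter is live after an event-free interval longer than $\delta$. Hence $D\xi$ is well defined if $\xi$ has no ties and has such intervals arbitrarily far in the past. If also no two events are exactly $\delta$ apart, then $D$ is vaguely continuous at $\xi$.

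These conditions hold almost surely for stationary Cox processes with locally integrable intensity, and for the processes in Assumption 1 below. To check the condition on intervals, let $A_t$ be the event that none occurs before time $t$. These events are nested and equally probable, so $A_0=A_{2\delta}$ almost surely. Given the signal and the past, $(0,2\delta]$ is empty with positive probability. Thus $\mathbb P(A_0)=0$.

**Assumption 1 (Linear model).** The process $N$ is the stationary Hawkes cluster process with intensity $\nu(x)+\varphi(x,N)$ given $\nu$, where:

1. The kernels $\varphi_{ij}$ are nonnegative, integrable and of bounded variation, and $\Phi=\int\varphi$ has spectral radius below one.
2. The signal $\nu$ is stationary, $\nu\ge\underline\nu$ for a constant $\underline\nu>0$, and each $\sup_{0\le t\le1}\nu^i_t$ has moments of all orders.

Constant baselines are included. So are positive constants plus delayed responses to bounded Markov or CIR factors.

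**Assumption 2 (Refractory model).** The pair $(N,\nu)$ is stationary, $\nu$ is bounded by a constant, and $N$ is separated with intensity
$$
\chi(x,N)\,f_{i_x}\bigl(\nu(x)+\varphi(x,N)\bigr)
$$
given $\nu$. Each link $f_i$ is either positive and real analytic on $\mathbb R$, or the identity. In the latter case $\varphi_{ij}\ge0$ for all $j$ and $\nu^i\ge\underline\nu>0$. The kernel satisfies
$$
\sum_{r\ge0}\ \max_{i,j}\ \sup_{r\delta\le t\le(r+1)\delta}|\varphi_{ij}(t)|^{1/2}<\infty. \tag{1}
$$

Exponential, logistic and softplus links are included, with kernels of either sign.

In all proofs we rescale time so that $\delta=1$. For an integer $T$, let $W=(0,T]\times\{1,\dots,d\}$. The *slab* $S_k$ is $(k-1,k]\times\{1,\dots,d\}$. A *cell* $B$ is the part of a slab $S_{k_B}\subset W$ belonging to one counter. Let $N_-$ denote the events up to time zero. Constants $C$ never depend on $T$.

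Densities on finite configurations refer to the measure defined by
$$
\int F\,d\xi=\sum_{n\ge0}\frac1{n!}\int_{W^n}F(\{x_1,\dots,x_n\})\,dx_1\cdots dx_n .
$$
Given the signal and $N_-$, a process with intensity $\lambda$ has density
$$
\prod_{x\in\xi}\lambda(x)\,\exp\Bigl(-\int_W\lambda\Bigr) \tag{2}
$$
on $W$ (Daley and Vere-Jones, 2003, Section 7.3). Finally, for a bounded function $z\ge0$ on $W$ and a kernel $\psi$, let $P_{z,\psi}$ be the law with density proportional to
$$
\mathbf 1\{\omega\text{ separated}\}\prod_{x\in\omega}z(x)e^{\psi(x,\omega)}.
$$

## 3 Exact Cox counterparts

We first note that a record whose likelihood is a product over its events comes from a Poisson process.

**Lemma 1 (Hard rods).** The law $P_{z,0}$ is that of the record of a Poisson process on $W$ whose intensity $\eta$ satisfies $\eta\le z$ and $\int_B\eta\le\log(1+\int_Bz)$ for every cell $B$.

*Proof.* Different counters are independent, so consider one. Let $Z(t)$ be the integral of $\prod z(x)$ over its separated configurations in $(t,T]$, with $Z(t)=1$ for $t\ge T$. Splitting off the first event gives
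$$
Z(t)=1+\int_{t<t_x\le T}z(x)Z(t_x+1)\,dx .
$$
Put $\eta(x)=z(x)Z(t_x+1)/Z(t_x)$. Then $\eta\le z$, and the total rate on the counter is $-Z'/Z$. By (2), the record has density
$$
e^{-\int\eta}\prod_{x\in\omega}\eta(x)e^{\int_{\Delta(x)}\eta}
=\frac1{Z(0)}\prod_{x\in\omega}\eta(x)\frac{Z(t_x)}{Z(t_x+1)}
=\frac1{Z(0)}\prod_{x\in\omega}z(x).
$$
The last bound follows from $Z(k_B-1)\le(1+\int_Bz)Z(k_B)$. ∎

**Theorem 1 (Cox counterpart of a recorded Hawkes process).** Let $N$ satisfy Assumption 1. For every $\delta>0$ and every partition into counters, there is a stationary nonnegative signal $\eta$ such that the Cox process $N'$ with intensity $\eta$ satisfies
$$
DN'\overset{d}{=}DN\qquad\text{on the whole real line.}
$$
Moreover, each $\int_0^1\eta^i_t\,dt$ has moments of all orders, and hence so do the counts of $N'$.

*Proof.* We construct a signal on $W$, bound it uniformly in $T$, and pass to a stationary limit.

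*Step 1: bursts.* Let $\xi=N\cap W$. If a cell $B$ contains an event of $D\xi$, its *burst* $X_B$ consists of that event and all events of $\xi$ in its dead zone. Otherwise $X_B=\emptyset$. The bursts partition $\xi$. Each $X_B$ lies in $B^+$, the union of $B$ and the next cell of the same counter, if there is one.

A *slot* is a pair $\sigma=(B,s)$ with $s\ge1$, and $x_\sigma$ is the $s$th event of $X_B$. Expressions involving $x_\sigma$ are read as zero if that event does not exist. Put
$$
b(x)=\nu(x)+\varphi(x,N_-),\qquad \gamma(x)=b(x)e^{-\int_W\varphi(u,x)\,du}.
$$
By (2), the density of $\xi$ given $(\nu,N_-)$ is
$$
e^{-\int_Wb}\prod_{x\in\xi}\gamma(x)\prod_\sigma w_\sigma,
\qquad
w_\sigma=1+\sum_\tau\frac{\varphi(x_\sigma,x_\tau)}{b(x_\sigma)}. \tag{3}
$$

*Step 2: rectangles.* Let $\varphi^{(n)}(x,y)$ be the infimum of $\varphi$ over the dyadic square of side $2^{-n}$ containing $(x,y)$, with the two types held fixed. Set $\varphi^{(-1)}=0$ and $\kappa_n=\varphi^{(n)}-\varphi^{(n-1)}$. Each $\varphi_{ij}$ has only countably many discontinuities, so $\varphi=\sum_{n\ge0}\kappa_n$ almost everywhere. Also $\kappa_n(x,x)=0$.

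Let $v_r$ be the maximum over $i,j$ of the supremum plus the variation of $\varphi_{ij}$ on $[r-1,r+1]$. Then $\sum_rv_r<\infty$. For $n\ge1$, $\kappa_n$ is at most the oscillation of $\varphi$ over the parent square. Hence, on $S_k\times S_{k-r}$,
$$
0\le\kappa_n\le v_r,\qquad \iint\kappa_n\le C2^{-n}v_r. \tag{4}
$$

An *edge* $\alpha$ consists of a first slot $\sigma=(B,s)$, a second slot $\tau=(B',s')$, and a dyadic square $I\times J\subset B^+\times B'^+$ of some level $n$. Define
$$
c_\alpha=\frac{\kappa_n|_{I\times J}}{\underline\nu},\qquad
p_\alpha=\mathbf 1_I(x_\sigma)\frac{\underline\nu}{b(x_\sigma)},\qquad
q_\alpha=\mathbf 1_J(x_\tau).
$$
Both $p_\alpha$ and $q_\alpha$ lie in $[0,1]$. Each depends on a single burst and vanishes when that burst is empty. Almost surely $w_\sigma=1+\sum c_\alpha p_\alpha q_\alpha$, where the sum is over edges with first slot $\sigma$.

Put
$$
\theta_\alpha=\varepsilon4^{-n}(ss')^{-2},\qquad \ell_\alpha=\log(1+1/\theta_\alpha),
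$$
and write $\alpha\sim B$ if either slot of $\alpha$ belongs to $B$. By (4), the values of $\kappa_n$ on the level-$n$ squares in $S_k\times S_{k-r}$ sum to at most $C2^nv_r$. We can therefore fix $\varepsilon\le1/2$, independently of $T$, so that for every $B$ and $m$,
$$
\sum_{\alpha\sim B}c_\alpha\theta_\alpha\le\frac12,\qquad
\sum_{\alpha\sim B}c_\alpha\theta_\alpha\ell_\alpha^m\le C_m. \tag{5}
$$

*Step 3: auxiliary variables.* Selecting a term $p_\alpha q_\alpha$ would decouple the bursts. It would also force events to occur, which no Poisson intensity can do. We avoid this with the identity
$$
(1+\theta)(\theta+pq)=(\theta+p)(\theta+q)+\theta(1-p)(1-q).
$$
It gives
$$
w_\sigma=\Bigl(1-\sum c_\alpha\theta_\alpha\Bigr)
+\sum\frac{c_\alpha}{1+\theta_\alpha}(\theta_\alpha+p_\alpha)(\theta_\alpha+q_\alpha)
+\sum\frac{c_\alpha\theta_\alpha}{1+\theta_\alpha}(1-p_\alpha)(1-q_\alpha). \tag{6}
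$$
All terms are nonnegative. Given $(N,\nu)$, let each slot independently select one term of (6), with probability proportional to its value. Since $w_\sigma\ge1$,
$$
\mathbb P(\text{a term of }\alpha\text{ is selected}\mid N,\nu)\le c_\alpha(\theta_\alpha+p_\alpha q_\alpha). \tag{7}
$$
These bounds have a finite sum. Thus all but finitely many slots select the constant term, and the list $A$ of selections takes countably many values. Let $L_B$ be the sum of $\ell_\alpha$ over the selected edges $\alpha\sim B$.

Multiply (3) by the conditional probability of $A$. The factors $w_\sigma$ cancel. Up to a constant, each selected term is a product of factors $1+p_\alpha/\theta_\alpha$, $1+q_\alpha/\theta_\alpha$, $1-p_\alpha$ or $1-q_\alpha$. Given $\mathcal G=\sigma(\nu,N_-,A)$, the density of $\xi$ is therefore proportional to
$$
\prod_{x\in\xi}\gamma(x)\prod_Ba_B(X_B),
\qquad a_B(\emptyset)=1,\qquad 0\le a_B\le e^{2L_B}, \tag{8}
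$$
for $\mathcal G$-measurable functions $a_B$.

*Step 4: lost events.* A configuration without ties has record $\omega$ exactly when it consists of the separated set $\omega$ together with arbitrary events in the dead zones of $\omega$. These zones are disjoint. Integrating (8) over them shows that $D\xi$ has conditional law $P_{z,0}$, where
$$
z(x)=\gamma(x)\int_{\zeta\subset\Delta(x)\cap W}a_B(\{x\}\cup\zeta)\prod_{y\in\zeta}\gamma(y)\,d\zeta,\qquad x\in B.
$$
With $\beta_B=\sup_{B^+}b$, we have $z\le\beta_Be^{2L_B+d\beta_B}$ on $B$. By Lemma 1, $D\xi$ is distributed as the record of a Cox process whose intensity $\eta^T$ satisfies
$$
\int_B\eta^T\le Y_B,\qquad
\int_B\eta^T\log(1+\eta^T)\le Y_B^2,\qquad
Y_B=C(1+L_B+\beta_B). \tag{9}
$$
Appendix A proves that
$$
\sup_{T,B}\mathbb E\,Y_B^m<\infty\qquad\text{for every }m. \tag{10}
$$

*Step 5: stationarity.* Extend $\eta^T$ by zero, and move the time origin to an independent uniform point of $(0,T)$. By (9) and (10), the shifted random measures $\eta^T(x)\,dx$ are vaguely tight. Let $\Xi$ be a subsequential limit in law. It is stationary, because a further shift by $t$ changes the law at stage $T$ by at most $|t|/T$ in total variation. Its masses on bounded sets have all moments, by Fatou's lemma.

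On a bounded open interval, the measures having a density $g$ with $\int g\log(1+g)\le K$ form a vaguely closed set. This follows from uniform integrability and convexity. By (9), (10) and the portmanteau theorem, $\Xi$ lies in this set with probability at least $1-C/K$. Hence $\Xi$ has a density $\eta$, and differentiation from the left gives a stationary version of it.

The shifted Cox processes converge in law to the Cox process $N'$ with intensity $\eta$, as their Laplace functionals show. The shifted versions of $N\cap W$ converge in law to $N$. The two records have equal laws for each $T$, and $D$ is almost surely continuous at both limits. Thus $DN'\overset d=DN$. ∎

If $N$ is ergodic, then $\eta$ can be taken ergodic. Indeed, the law of $DN$ is then extreme among stationary laws, so almost every ergodic component of $\eta$ reproduces it.

**Corollary 1 (No test has power).** Suppose a test based on the record has level $a$ under every stationary Cox process whose counts have all moments. Then it rejects with probability at most $a$ under every process satisfying Assumption 1. The same conclusion holds asymptotically for tests with pointwise asymptotic level $a$.

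Approximation by Cox processes would exclude only uniformly valid tests. Exact equality also excludes pointwise valid tests, and estimators of $\Phi$ that are consistent over both classes.

**Remark 1 (Clock ticks).** Suppose each stream reports only which ticks $((k-1)\delta,k\delta]$ contain an event. Give each stream its own cells and take $X_B=\xi\cap B$. Steps 1–3 and Appendix A are unchanged. By (8), the cells are conditionally independent, with odds of occupancy $o_B\le e^{2L_B+\beta_B}$. Give cell $B$ the constant rate $\log(1+o_B)$ and average over integer shifts. The limiting Cox counterpart has an intensity that is constant on ticks, stationary under tick shifts, and has all moments.

**Remark 2 (Short dead times).** The counterparts must become more variable as $\delta\downarrow0$, unless $N$ is itself Cox. Suppose $\mathbb E\|\eta_0\|^2$ stays bounded along a sequence $\delta\downarrow0$. Then both processes have uniformly bounded pair densities, so both lose $O(\delta)$ events per unit time. Hence $N$ is a weak limit of Cox processes, and is Cox. This reconciles Theorem 1 with Petrillo (2026).

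## 4 Bounded signals and prescribed networks

Theorem 1 controls the integrated signal but not its peaks. One might hope to restore identification by requiring the signal to be bounded. In the refractory model, that requirement does not help for regular kernels.

**Definition 2 (Compatibility).** A kernel $\psi$ satisfying (1) is *compatible* with $N$ if, on an extension of the probability space, there is a signal $\eta$ with the following properties. It is nonnegative, bounded by a constant, and jointly stationary with $N$. Given $\eta$, the process $N$ has intensity
$$
\chi(x,N)\,\eta(x)\,e^{\psi(x,N)}. \tag{11}
$$

Compatibility depends only on the law of $N$. The zero kernel is compatible exactly when $N$ is distributed as the record of a stationary Cox process with bounded intensity. For the less obvious direction, fill the dead zones with independent Poisson events of rate $\eta$. Given $\eta$, the union has deterministic intensity and is therefore Poisson. Its record is $N$.

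The Wiener algebra $A(\mathbb R)$ consists of the functions $g(t)=\int e^{\mathrm ist}\widehat g(s)\,ds$ with $\|g\|_A=\int|\widehat g|<\infty$. Its real members are the cross-covariance functions of stationary processes with spectral densities.

**Definition 3 (Regularity).** The *visible lags* are $\mathcal V_{ij}=\{|t|\ge\delta\}$ if $i$ and $j$ share a counter, and $\mathcal V_{ij}=\mathbb R$ otherwise. A matrix function $h$ is *regular* if, for all $i,j$ and $r\in\mathbb Z$, the entry $h_{ij}$ agrees almost everywhere on $\mathcal V_{ij}\cap((r-1)\delta,(r+1)\delta)$ with some $h_{ij,r}\in A(\mathbb R)$, and
$$
\sum_{r}\|h_{ij,r}\|_A^{1/2}<\infty .
$$
The *two-sided form* of a kernel is $\psi^\circ_{ij}(t)=\psi_{ij}(t)+\psi_{ji}(-t)$.

Since $\|g\|_A\le C(\|g\|_2+\|g'\|_2)$, a function is regular if it is Lipschitz on the visible lags and $|h|+|h'|=O(|t|^{-2-\epsilon})$. Sums of decaying exponentials are thus regular for a shared counter, which is the specification of H. Lee (2026). Between different counters, a regular kernel must start continuously from zero.

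**Theorem 2 (Bounded counterparts).** Let $N$ satisfy Assumption 2, and let $\psi$ be a kernel satisfying (1). Then $\psi$ is compatible with $N$ in each of the following cases.

1. Both $\varphi$ and $\psi^\circ$ are regular.
2. All links are $f_i=\exp$, and $\varphi^\circ-\psi^\circ$ is regular.

In particular, if $\varphi$ is regular, then $N$ is distributed as the record of a stationary Cox process with bounded intensity.

We will show that $N\cap W$ is a mixture of the laws $P_{z,\psi}$. The next lemma converts each of these laws into the causal form (11).

**Lemma 2 (One sweep).** Put $e(y,x)=\mathbf 1\{y\notin\Delta(x)\}e^{\psi(y,x)}$. Draw $M$ from $P_{z,\psi}$, and set
$$
\eta(x)=z(x)\prod_{y\in M}e(y,x).
$$
Given $M$, let $M'$ start empty and have intensity $\chi(x,M')\eta(x)e^{\psi(x,M')}$ on $W$. Then $M'$ also has law $P_{z,\psi}$.

*Proof.* The density $p$ of $P_{z,\psi}$ is almost everywhere proportional to $\prod_{x\in\omega}z(x)\prod_{x,y\in\omega}e(x,y)$. The intensity of $M'$ is
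$$
c(x)=z(x)\prod_{y\in M}e(y,x)\prod_{y\in M'}e(x,y).
$$
It depends on $M'$ only before $t_x$, and on $M$ only after $t_x$. Comparing factors shows that the joint density can be written in two ways:
$$
p(M)\prod_{x\in M'}c(x)\,e^{-\int_Wc}=p(M')\prod_{x\in M}c(x)\,e^{-\int_Wc}.
$$
For fixed $M'$, the factors after $p(M')$ form the density of a separated process $M$ run backward from time $T$ with bounded intensity $c$. They integrate to one. ∎

Let $\Omega$ be the set of separated configurations in $W$, and write $\omega_B=\omega\cap B$. Choose numbers $v_r>0$, $r\ge0$, with $\sum\sqrt{v_r}<\infty$. We require $v_r$ to bound $|\varphi_{ij}|$ on $[r-1,r+1]$, and to bound the norms $\|h_{ij,\pm r}\|_A$ of the functions assumed regular. Put $\vartheta_r=\min(1/2,\sqrt{v_r})$. Then
$$
\sum_r\vartheta_r<\infty,\qquad \sum_rv_r/\vartheta_r<\infty. \tag{12}
$$

A *$k$-monomial* is a function $\prod_{B\in\mathcal S}g_B(\omega_B)$ on $\Omega$, where $\mathcal S$ is a possibly empty set of cells and the $g_B$ are real with $|g_B|\le\vartheta_{|k-k_B|}$. Let $\|V\|_k$ be the infimum of the total variation of $\mu$ over all representations $V=\int g_u\,\mu(du)$ by measurable families of $k$-monomials. Products of monomials are monomials, so this norm is submultiplicative. It is also countably subadditive and dominates the supremum norm.

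**Lemma 3 (Positive mixtures).** If $\|V_k\|_k\le K$ for $k=1,\dots,T$, then
$$
\exp\sum_kV_k(\omega)=\int\prod_{x\in\omega}z(x)\,\pi(dz),\qquad\omega\in\Omega,
$$
for a finite positive measure $\pi$ on functions $0<z\le C$. The constant depends only on $K$ and $(\vartheta_r)$.

*Proof.* Choose $n$ with $e^{K/n}<2$. Then $\|e^{V_k/n}-1\|_k<1$, so $e^{V_k/n}$ is a positive mixture of constants and of functions $1\pm\prod_{B\in\mathcal S}g_B$ with $\mathcal S\ne\emptyset$. Such a function is the average of $\prod_{B\in\mathcal S}(1+\epsilon_Bg_B)$ over all signs $\epsilon_B$ whose product is $\pm1$, respectively.

Multiply $n$ copies of this representation for each $k$. The result is a positive mixture of products $\prod_Ba_B(\omega_B)$ with
$$
\prod_r(1-\vartheta_r)^{2n}\le a_B\le\prod_r(1+\vartheta_r)^{2n}.
$$
Both bounds are positive and finite by (12). A cell holds at most one event, so we may take $z(x)=a_B(\{x\})/a_B(\emptyset)$ for $x\in B$. ∎

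*Proof of Theorem 2.* Put $b(x)=\nu(x)+\varphi(x,N_-)$ and $\chi_0(x)=\chi(x,N_-)$. Note that $\sum_{x\in\omega}\psi(x,\omega)=\frac12\sum_{x\in\omega}\psi^\circ(x,\omega)$. By (2), the conditional density of $N\cap W$ on $\Omega$ is therefore
$$
\prod_{x\in\omega}\chi_0(x)e^{\psi(x,\omega)}\cdot\exp\sum_kV_k(\omega),
$$
where
$$
\begin{aligned}
V_k(\omega)={}&\sum_{x\in\omega\cap S_k}\Bigl\{\log f_{i_x}\bigl(b(x)+\varphi(x,\omega)\bigr)-\tfrac12\psi^\circ(x,\omega)\Bigr\}\\
&-\int_{S_k}\chi_0(x)\chi(x,\omega)f_{i_x}\bigl(b(x)+\varphi(x,\omega)\bigr)\,dx .
\end{aligned} \tag{13}
$$
In case 2, replace the expression in braces by $b(x)+\frac12(\varphi^\circ-\psi^\circ)(x,\omega)$. This leaves $\sum_kV_k$ unchanged.

Appendix B shows that $\|V_k\|_k\le K$, for a constant independent of $k$, $T$ and $(\nu,N_-)$. By Lemma 3, the law of $N\cap W$ is a mixture of laws $P_{z,\psi}$ with $0\le z\le C$. Lemma 2 and (1) then give a random function $0\le\eta^T\le C'$ such that, given $\eta^T$, the process $N\cap W$ has intensity (11) with $N\cap W$ in place of $N$. We attach $\eta^T$ to $N$ through its conditional law given $N\cap W$.

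Extend $\eta^T$ by zero, and shift $(\eta^T,N)$ by an independent uniform time in $(0,T)$. The set $\mathcal K$ of functions with values in $[0,C']$ is compact and metrizable in the weak-star topology. The second coordinate always has the law of $N$. Hence a subsequence converges in law to a pair $(\eta,N)$, which is stationary as in Theorem 1.

Because the second marginal is fixed, expectations converge for every bounded $\Theta(\eta,N)$ that is continuous in $\eta$ and measurable in $N$. To see this, approximate the map $N\mapsto\Theta(\cdot,N)\in C(\mathcal K)$ in $L^1$ by continuous maps. Take
$$
\Theta=F(\eta)\,G(N)\Bigl\{N^i((s,t])-\int_{(s,t]\times\{i\}}\chi(x,N)\eta(x)e^{\psi(x,N)}dx\Bigr\},
$$
where $F$ is continuous and $G$ is a bounded function of the events in $(s-L,s]$.

For any $L'>\max(L,1)$, the shifted window covers $(s-L',t]$ with probability tending to one. On that event $\Theta$ has mean zero if events before the window are ignored. By (1), ignoring them changes $\Theta$ by an amount that tends uniformly to zero as $L'\to\infty$. Thus $\mathbb E\,\Theta(\eta,N)=0$. A monotone class argument gives (11). ∎

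## 5 Identification

Theorem 2 leaves open whether anything about the kernel survives. With bounded signals and finite memory the answer is exact.

**Theorem 3 (Identified set).** Let $N$ satisfy Assumption 2, with $\varphi$ compactly supported.

1. Suppose all links are $f_i=\exp$. A compactly supported kernel $\psi$ is compatible with $N$ if and only if $\varphi^\circ-\psi^\circ$ is regular. Equivalently, each entry of $\varphi^\circ-\psi^\circ$ agrees almost everywhere on its visible lags with a member of $A(\mathbb R)$.
2. Suppose all links are the identity and there is one counter. Then $N$ is distributed as the record of a stationary Cox process with bounded intensity if and only if $\varphi$ is regular.

*Proof.* The two forms of the condition in part 1 are equivalent by a smooth partition of unity. Sufficiency in both parts is Theorem 2.

For necessity we use the Wiener–Lévy theorem (Reiter and Stegeman, 2000, Section 1.3). It states that if $g\in A(\mathbb R)$, $E$ is compact, and $F$ is analytic near $g(E)$, then $F\circ g$ agrees on $E$ with a member of $A(\mathbb R)$.

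Choose $T$ so that the kernels vanish beyond $T/2-2>0$. Let $\mathcal B$ be the Banach algebra of functions
$$
\Gamma(x,y)=\int g_u(x)h_u(y)\,\mu(du)
$$
on $W^2$, where $|g_u|,|h_u|\le1$ and $\mu$ is a finite signed measure. The norm is the infimum of the total variation of $\mu$. Extend $\Gamma$ by zero and set
$$
\overline\Gamma_{ij}(t)=\int\Gamma\bigl((s+t,i),(s,j)\bigr)\,ds .
$$
This is a mixture of correlations of functions bounded in $L^2$. By Plancherel's theorem it belongs to $A(\mathbb R)$.

Let $\psi$ be compatible. Put $\gamma(u)=\chi_0(u)\eta(u)e^{\psi(u,N_-)}$, and let $e$ be as in Lemma 2. By (2), the density of $N\cap W$ at a separated pair $\{x,y\}$ is $e^{\psi^\circ(x,y)}\Gamma^\psi(x,y)$, where
$$
\Gamma^\psi(x,y)=\mathbb E\Bigl[\gamma(x)\gamma(y)\exp\Bigl(-\int_W\gamma(u)e(u,x)e(u,y)\,du\Bigr)\Bigr].
$$
Since $\gamma$ and $e$ are bounded, the exponent is uniformly bounded in $\mathcal B$. Hence $\Gamma^\psi\in\mathcal B$.

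In part 1, $\varphi$ is itself compatible, with $\eta=e^\nu$. The function $\Gamma^\varphi$ is bounded away from zero when $t_x,t_y>1$, so $\overline\Gamma{}^\varphi_{ij}>0$ on $[-T/2,T/2]$. Equate the two expressions for the pair density and integrate along diagonals. This gives
$$
\exp(\varphi^\circ_{ij}-\psi^\circ_{ij})=\overline\Gamma{}^\psi_{ij}\big/\overline\Gamma{}^\varphi_{ij}
\qquad\text{a.e. on }E=\mathcal V_{ij}\cap[-T/2,T/2].
$$
The left side is bounded away from zero, so by continuity $\overline\Gamma{}^\psi_{ij}>0$ on $E$. The Wiener–Lévy theorem, applied to the two logarithms, shows that $\varphi^\circ-\psi^\circ$ is regular.

In part 2, put
$$
Q(x,y)=\int_W\chi_0(u)\chi(u,\{x\})\chi(u,\{y\})\{b(u)+\varphi(u,x)+\varphi(u,y)\}\,du .
$$
This function is uniformly bounded in $\mathcal B$. For $t_x\ge t_y+1$, the pair density is $\Gamma_1+\varphi\,\Gamma_2$, where
$$
\Gamma_1=\mathbb E\bigl[\chi_0(x)\chi_0(y)b(x)b(y)e^{-Q}\bigr],\qquad
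\Gamma_2=\mathbb E\bigl[\chi_0(x)\chi_0(y)b(y)e^{-Q}\bigr].
$$
Both belong to $\mathcal B$, and $\overline\Gamma_2>0$ on $[1,T/2]$. If the zero kernel is compatible, then entrywise
$$
\varphi=(\overline\Gamma{}^0-\overline\Gamma_1)/\overline\Gamma_2\qquad\text{a.e. on }[1,T/2].
$$
The Wiener–Lévy theorem again gives regularity. ∎

In the log-linear network, the data therefore determine only the singular part of the couplings. A jump of $\varphi^\circ_{ij}$ inside the visible lags appears, with the same size, in every compatible kernel of compact support. For streams on different counters, this includes the difference $\varphi_{ij}(0+)-\varphi_{ji}(0+)$ when these limits exist. An abrupt onset is thus evidence of interaction against every bounded signal.

By contrast, any smooth function with compact support in $(0,\infty)$ can be added to any entry. Every real matrix is consequently the integral of a compatible kernel. If the true kernel is Lipschitz on the visible lags, then every directed graph and every sign pattern is compatible with the data.

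## 6 Conclusion

With any positive dead time, the complete law of a recorded linear Hawkes process is also the law of a recorded Cox process. In the refractory model, regular excitation can be reproduced by a bounded signal. For finite-memory log-linear networks, the identified object is exactly the class of the two-sided kernel modulo the Wiener algebra.

The results have limits. The mimicking signals have one coordinate per stream, may vanish, and may vary on the scale of the dead time. They need not have the one-factor form used by Jung and Lee (2026), and the two processes need not lose the same number of events. We have not determined whether the signal in Theorem 1 can be bounded when the kernels are smooth.

Restrictions on the number of factors, their time scale or their size may therefore still identify or bound excitation. For data with dead time, some restriction of this kind is necessary, whatever the length of the record or the order of the statistics used.

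## Appendix A. Proof of the moment bound (10)

Let $H_k$ be the number of events of $N$ with times in $(k-2,k]$. We use two standard consequences of the cluster representation (Hawkes and Oakes, 1974).

First, $H_k$ has all moments. Its $m$th cumulant given $\nu$ is $\int\nu(u)\,\mathbb E\,C_u^m\,du$, where $C_u$ counts the events that a cluster rooted at $u$ places in $(k-2,k]$. For each root type, the time integral of $\mathbb E\,C_u^m$ is at most twice the $m$th moment of the cluster size. That moment is finite by subcriticality. By Minkowski's inequality the conditional cumulants have all moments, and hence so does $H_k$.

Second, $N$ has a bounded second factorial moment density. The resolvent $R=\sum_{n\ge1}\varphi^{*n}$ is integrable, and it is bounded because $R=\varphi+\varphi*R$. With $\Lambda=\nu+R*\nu$, the density is
$$
\mathbb E\Bigl[\Lambda(x)\Lambda(y)+R(x,y)\Lambda(y)+R(y,x)\Lambda(x)+\int R(x,u)R(y,u)\Lambda(u)\,du\Bigr],
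$$
which is bounded.

Fix a cell $B\subset S_k$. We have
$$
\beta_B\le\sup_{B^+}\nu+\sum_rv_r(H_{k-r}+H_{k+1-r}),
$$
so the moments of $\beta_B$ are bounded uniformly.

Given $(N,\nu)$, the variable $L_B$ is a sum over slots of independent terms, each either zero or at least one. Expand its $m$th power and group equal slots. By (7) and (5),
$$
\mathbb E[L_B^m\mid N,\nu]\le C_m(1+\Sigma)^m,\qquad
\Sigma=\sum_{\alpha\sim B}c_\alpha p_\alpha q_\alpha\ell_\alpha^m .
$$
We have $\ell_\alpha\le C(1+n)ss'$, and an event in $S_l$ has rank at most $H_l$ in its burst. Hence
$$
\Sigma\le C_m\sum_{l,l'}\sum_{n\ge0}(1+n)^m(H_lH_{l'})^m\sum_{x\in N\cap S_l,\ y\in N\cap S_{l'}}\kappa_n(x,y),
$$
where at least one of $l,l'$ belongs to $\{k,k+1\}$.

The innermost sum is at most $H_lH_{l'}\bigl(\sum\kappa_n(x,y)^{2m}\bigr)^{1/(2m)}$. Its diagonal terms vanish. The bounded pair density and (4) therefore give
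$$
\mathbb E\sum\kappa_n(x,y)^{2m}\le C2^{-n}v_{l-l'}^{2m}.
$$
By the Minkowski and Cauchy–Schwarz inequalities,
$$
\|\Sigma\|_{L^m}\le C_m\sum_rv_r\sum_{n\ge0}(1+n)^m2^{-n/(2m)}<\infty .
$$
This bound does not depend on $T$ or $B$, which proves (10). ∎

## Appendix B. Uniform bound on the local log-likelihood

We bound $\|V_k\|_k$ in (13). Replace each function assumed regular by its continuous version on the visible lags. This changes densities only on null sets. The function $b$ is bounded by a constant, by (1) and separation.

*Linear terms.* Let $B'$ be a cell with $|k_{B'}-k|=r$. For fixed $x\in S_k$, the function $\varphi(x,\omega_{B'})$ has norm at most $v_r/\vartheta_r$.

Next let $h$ be regular, and let $B\subset S_k$ be a different cell. Suppose $\omega_B=\{x\}$ and $\omega_{B'}=\{y\}$, with prescribed types. The lag $t_x-t_y$ is visible. Let $\widehat h$ be the Fourier density of the corresponding local extension, and let $a=\arg\widehat h$. Then
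$$
h(x,y)=\int|\widehat h(s)|\bigl\{\cos(st_x+a(s))\cos(st_y)+\sin(st_x+a(s))\sin(st_y)\bigr\}\,ds. \tag{14}
$$
This pair term, extended by zero to the other states of the two cells, has norm at most $2v_r/(\vartheta_0\vartheta_r)$. By (12), both kinds of term are summable over $B'$. This bounds the terms of (13) containing $\psi^\circ$, and the whole sum over events in case 2.

*Analytic functions.* It remains to bound $F(U)$ in two situations.

- For fixed $x\in S_k$, take $U=b(x)+\varphi(x,\omega)$ and $F=f_{i_x}$.
- In case 1, fix a cell $B\subset S_k$ and a type $i$. Take $U=b(x)+\varphi(x,\omega)$ when $\omega_B=\{x\}$ with $i_x=i$, and $U=1$ otherwise. Take $F=\log f_i$.

In both situations $U$ takes values in a fixed compact interval $J$ near which $F$ is analytic. Choose $\epsilon>0$ so that $F$ is analytic and bounded by $K_0$ on the complex $3\epsilon$-neighborhood of $J$.

We can write $U=U'+U''$ with $\|U''\|_k\le\epsilon$, where $U'$ is a step function of the following kind. For some $m$, the states of each cell within distance $m$ of $S_k$ are divided into at most $m$ classes, and $U'$ depends only on these classes. To obtain the decomposition, discard distant cells using (12). In the remaining terms, truncate the integrals (14) and round $t_x$ and $t_y$ to a fine grid. Finally, round the values of the bounded single-cell terms. Each operation has arbitrarily small norm error, and $m$ can be chosen independently of $k$, $T$, $x$ and $b$.

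A function of these classes is a linear combination of boundedly many products of single-cell indicators. Its norm is therefore at most $C_m$ times its supremum. The values of $U'$ are within $\epsilon$ of $J$, so Cauchy's estimate gives $|F^{(n)}(U')|/n!\le K_0(2\epsilon)^{-n}$. Consequently
$$
\|F(U)\|_k\le\sum_{n\ge0}\frac{\|F^{(n)}(U')\|_k}{n!}\,\|U''\|_k^n\le2C_mK_0 .
$$

*Conclusion.* The indicator that $B$ holds an event of type $i$ has norm at most $1/\vartheta_0$. For $x\in S_k$, the function $\chi(x,\omega)$ is a product of at most two single-cell indicators, and has norm at most $1/(\vartheta_0\vartheta_1)$. All the representations above are explicit, and hence measurable in $x$ and $(\nu,N_-)$. Summing over the cells and types of $S_k$, and integrating over $x$, gives $\|V_k\|_k\le K$. ∎
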